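\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the type classification]{A short proof of the type classification of extreme quantized characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sato proved that the factor associated with an extreme quantized character of the inductive system of quantum unitary groups $U_q(N)$ is of type $\mathrm{I}_1$, $\mathrm{I}_\infty$ or $\mathrm{III}_{q^2}$, and he determined which case occurs for each parameter. We give a short proof of this theorem. It rests on a map that raises one entry of a Gelfand--Tsetlin pattern by $1$, is injective, and multiplies the measure of every set by exactly $q^2$.
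\end{abstract}
\maketitle

\section{Introduction}
\subsection{Preface}
The extreme characters of $U(\infty)$ are known from the work of Voiculescu \cite{Voiculescu}, Vershik and Kerov \cite{VershikKerov}, and Boyer \cite{Boyer}. They can be encoded by ergodic invariant measures on the paths of the Gelfand--Tsetlin graph. Gorin \cite{Gorin} introduced a $q$-deformation of these measures and classified the extreme ones. Sato \cite{Sato19} identified Gorin's measures with the \emph{quantized characters} of the inductive system of the quantum groups $U_q(N)$. Each extreme quantized character generates a factor, and in \cite{Sato21} Sato found the type of every such factor.

The proof in \cite{Sato21} is the only one we know. To obtain type III, it partitions intervals of Young diagrams into chains, transfers these partitions to sets of finite paths, and permutes each chain cyclically. The resulting transformation has Radon--Nikodym derivative $q^2$ on more than half of a given cylinder set. A density lemma and a quantitative criterion then put $q^2$ in the ratio set. The type I cases need a separate argument, based on a positivity result of Gorin and on Weyl's dimension formula.

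In this paper one map replaces these steps. We arrange a path as an array of integers whose columns are non-increasing and eventually constant. In a suitable column, we add $1$ to the first entry that equals the limit of the column. This operation is defined almost everywhere, is injective, and scales the measure by $q^2$. Iterating it gives infinitely many atoms in the type $\mathrm{I}_\infty$ case. Applying it in a distant column gives type $\mathrm{III}_{q^2}$.

\subsection{Main theorems}
Fix $q\in(0,1)$ and let $\mathbb{U}_q$ be the inductive system of the $U_q(N)$. Its extreme quantized characters $\chi^\theta$ are indexed by the set $\mathcal{N}$ of non-decreasing integer sequences $\theta=(\theta_1\le\theta_2\le\cdots)$. Let $M^\theta$ be the factor generated by the GNS representation of $\chi^\theta$.

\begin{theorem}[Sato \cite{Sato21}]\label{thm:OA}
The factor $M^\theta$ is
\begin{enumerate}
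\item of type $\mathrm{I}_1$ if $\theta$ is constant;
\item of type $\mathrm{I}_\infty$ if $\theta$ is bounded and non-constant;
\item of type $\mathrm{III}_{q^2}$ if $\theta$ is unbounded.
\end{enumerate}
\end{theorem}

The character $\chi^\theta$ corresponds to an ergodic measure $P^\theta$ on the path space. As in \cite{Sato21}, Theorem \ref{thm:OA} is obtained from the following statement about this measure (see Section \ref{sec:ratio}).

\begin{theorem}[Sato \cite{Sato21}]\label{thm:OE}
Let $\theta\in\mathcal{N}$.
\begin{enumerate}
\item If $\theta$ is constant, then $P^\theta$ is a point mass.
\item If $\theta$ is bounded and non-constant, then $P^\theta$ is purely atomic and has infinitely many atoms.
\item If $\theta$ is unbounded, then the ratio set of $P^\theta$ is $\{0\}\cup q^{2\mathbb{Z}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The passage to ratio sets, and the idea of producing the ratio $q^2$ by adding a box, come from \cite{Sato21}. The limits of the columns appear in \cite[Proposition 1.2]{Gorin}. Detecting the type by operations performed far out in an inductive limit is a classical method; see \cite{Araki,Krieger}. Within one column, our map is the familiar operation of appending a part $1$ to a partition. Our contribution is the observation that this operation is available on almost every path and suffices for the classification.
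\end{remark}

\subsection{Organization}
Sections \ref{sec:rep} and \ref{sec:dyn} contain the definitions and the three background facts that we quote, all of which predate \cite{Sato21} and are also used there. The whole proof of Theorem \ref{thm:OE} is in Section \ref{sec:proof}.

\section{Background from representation theory}\label{sec:rep}
This section only fixes the meaning of Theorem \ref{thm:OA}; details are in \cite{Sato19}. Each irreducible representation of $U_q(N)$ gives a full matrix algebra. Let $C^*(U_q(N))$ and $W^*(U_q(N))$ be the $c_0$-sum and the $\ell^\infty$-sum of these algebras. The inclusions $U_q(N)\subset U_q(N+1)$ make the $W^*(U_q(N))$ an inductive sequence. Inside its $C^*$-inductive limit, the algebras $C^*(U_q(N))$, $N\ge0$, generate the \emph{Stratila--Voiculescu algebra} $\mathfrak{A}(\mathbb{U}_q)$, on which the duals of the scaling groups define a flow.

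A \emph{quantized character} is a KMS state for this flow at inverse temperature $-1$ whose restriction to every $C^*(U_q(N))$ has norm one. We write $M_\chi$ for the von Neumann algebra generated by $\mathfrak{A}(\mathbb{U}_q)$ in the GNS representation of a quantized character $\chi$. Thus $M^\theta=M_{\chi^\theta}$.

\section{Background from ergodic theory}\label{sec:dyn}
\subsection{Gelfand--Tsetlin patterns and $q$-central measures}
A \emph{path} in the Gelfand--Tsetlin graph is a finite or infinite sequence $\lambda^{(1)},\lambda^{(2)},\dots$ with $\lambda^{(n)}\in\mathbb{Z}^n$ and $\lambda^{(n+1)}_i\ge\lambda^{(n)}_i\ge\lambda^{(n+1)}_{i+1}$ for $1\le i\le n$. We read each $\lambda^{(n)}$ backwards and put $x_{n,j}:=\lambda^{(n)}_{n+1-j}$. A path is then the same thing as a triangular array of integers satisfying
\begin{equation}\label{eq:interlace}
x_{n+1,j}\le x_{n,j}\le x_{n+1,j+1}\qquad(1\le j\le n).
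\end{equation}
Its $n$th \emph{row} is $(x_{n,1},\dots,x_{n,n})$, and its $j$th \emph{column} is the non-increasing sequence $x_{j,j},x_{j+1,j},\dots$.

Let $\Omega$ be the set of infinite paths. For a finite path $\alpha$, let $C_\alpha\subseteq\Omega$ be the cylinder set of paths beginning with $\alpha$. These countably many sets generate a $\sigma$-algebra $\mathcal{C}$. The \emph{weight} of a path $\alpha$ with $N$ rows is
\begin{equation}\label{eq:weight}
w(\alpha):=q^{2(s_1+\cdots+s_{N-1})-(N-1)s_N},\qquad s_n:=x_{n,1}+\cdots+x_{n,n}.
\end{equation}
This is the product of the edge weights $q^{ns_{n-1}-(n-1)s_n}$ of \cite{Sato21}, with $s_0=0$. A probability measure $P$ on $(\Omega,\mathcal{C})$ is \emph{$q$-central} if $P(C_\alpha)/w(\alpha)$ depends only on the last row of $\alpha$. (In \cite{Gorin} such measures are called $q^2$-central.)

For finite paths $\alpha,\beta$ with the same last row, let $\gamma_{\alpha,\beta}$ be the transformation of $\Omega$ that exchanges the initial segments $\alpha$ and $\beta$ and fixes all paths outside $C_\alpha\cup C_\beta$. These transformations generate a countable group $\mathfrak{S}$. For a $q$-central measure $P$,
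\begin{equation}\label{eq:scale}
P(\gamma_{\alpha,\beta}B)=\frac{w(\beta)}{w(\alpha)}\,P(B)\qquad\text{for all measurable }B\subseteq C_\alpha.
\end{equation}
Indeed, appending the same rows to $\alpha$ and $\beta$ does not change the ratio of their weights. So \eqref{eq:scale} holds when $B$ is a cylinder set, and hence for all $B$.

\begin{fact}[{\cite[Theorems 2.1, 2.2 and 3.1]{Sato19}}]\label{fact:dictionary}
Quantized characters $\chi$ of $\mathbb{U}_q$ are in affine bijection with $q$-central measures $P$. Under this bijection, $M_\chi$ is isomorphic to the Krieger algebra of $(\Omega,\mathcal{C},P,\mathfrak{S})$. A $q$-central measure is extreme if and only if it is $\mathfrak{S}$-ergodic.
\end{fact}

\begin{fact}[{\cite[Theorems 1.1 and 5.1]{Gorin}}]\label{fact:Gorin}
There is a bijection $\theta\mapsto P^\theta$ from $\mathcal{N}$ onto the set of extreme $q$-central measures, given as follows. Choose a path with last row $(\theta_1,\dots,\theta_L)$ at random, with probability proportional to its weight. Then $P^\theta(C_\alpha)$ is the limit, as $L\to\infty$, of the probability that this path begins with $\alpha$.
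\end{fact}

By definition, $\chi^\theta$ is the quantized character corresponding to $P^\theta$.

\subsection{Ratio sets and types}\label{sec:ratio}
Let $P$ be an $\mathfrak{S}$-ergodic quasi-invariant probability measure. Its \emph{ratio set} $r(P)$ consists of the numbers $r\ge0$ with the following property. Whenever $\varepsilon>0$ and $P(A)>0$, there are $\gamma\in\mathfrak{S}$ and a set $B$ of positive measure such that
\[
B\cup\gamma B\subseteq A,\qquad \left|\frac{dP\circ\gamma}{dP}-r\right|<\varepsilon\quad\text{a.e.\ on }B.
\]
Since $\mathfrak{S}$ is countable, allowing $\gamma$ to range over the full group gives the same set.

\begin{fact}[{see \cite{Krieger} and \cite[Chapter XIII]{Takesaki}}]\label{fact:types}
The set $r(P)$ is closed in $[0,\infty)$, and $r(P)\setminus\{0\}$ is a multiplicative group. The Krieger algebra is a factor. It is of type $\mathrm{I}_n$ if $P$ is purely atomic with $n$ atoms ($1\le n\le\infty$), and of type $\mathrm{III}_t$ if $r(P)=\{0\}\cup t^{\mathbb{Z}}$ ($0<t<1$).
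\end{fact}

By Facts \ref{fact:dictionary} and \ref{fact:types}, Theorem \ref{thm:OE} implies Theorem \ref{thm:OA}.

\section{Proof of Theorem \ref{thm:OE}}\label{sec:proof}
Fix $\theta\in\mathcal{N}$ and write $P=P^\theta$.

\begin{lemma}\label{lem:columns}
Almost every path satisfies $\theta_j\le x_{n,j}\le\sup_i\theta_i$ for all $n\ge j\ge1$. Moreover, there are integers $\ell_1\le\ell_2\le\cdots$ with $\ell_j\ge\theta_j$ such that
\[
X:=\{\omega\in\Omega\mid\text{for every $j$, the $j$th column of $\omega$ is eventually equal to $\ell_j$}\}
\]
has measure one.
\end{lemma}

\begin{proof}
If $P(C_\alpha)>0$, then by Fact \ref{fact:Gorin} the path $\alpha$ extends to a path with last row $(\theta_1,\dots,\theta_L)$ for some $L$. By \eqref{eq:interlace}, its entries satisfy $\theta_j\le x_{n,j}\le\theta_{j+L-n}$. Discarding the null cylinder sets gives the first claim.

Thus the $j$th column is almost surely a non-increasing sequence of integers bounded below by $\theta_j$, so it is eventually constant. Its limit is an $\mathfrak{S}$-invariant function, and by ergodicity it is almost surely equal to a constant $\ell_j\ge\theta_j$. Finally, \eqref{eq:interlace} gives $\ell_j\le\ell_{j+1}$.
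\end{proof}

Call $j$ a \emph{jump} if $\ell_j<\ell_{j+1}$. For a jump $j$ and $\omega\in X$, let $m=m(\omega)\ge j$ be the first index with $x_{m,j}=\ell_j$, and set
\[
T_j\omega:=\text{the array obtained from $\omega$ by adding $1$ to the entry $x_{m,j}$}.
\]
For example, if $\ell_j=0$, then $T_j$ changes the $j$th column $3,1,1,0,0,0,\dots$ into $3,1,1,1,0,0,\dots$. Note that $T_j$ does not change the first $j-1$ rows.

\begin{lemma}\label{lem:key}
For every jump $j$, the map $T_j$ is an injection of $X$ into $X$. There is a countable measurable partition of $X$ such that, on each piece, $T_j$ agrees with some $\gamma\in\mathfrak{S}$ satisfying $dP\circ\gamma/dP=q^2$ on that piece. Consequently,
\begin{equation}\label{eq:key}
P(T_jB)=q^2P(B)\qquad\text{for all measurable }B\subseteq X.
\end{equation}
\end{lemma}

\begin{proof}
The only upper bounds that \eqref{eq:interlace} imposes on $x_{m,j}$ are $x_{m-1,j}$ (if $m>j$) and $x_{m+1,j+1}$. Both exceed $x_{m,j}=\ell_j$: the first by the minimality of $m$, the second because $x_{m+1,j+1}\ge\ell_{j+1}>\ell_j$. So $T_j\omega$ is a path, and it lies in $X$. Since $m(T_j\omega)=m(\omega)+1$, the position of the raised entry can be read off from $T_j\omega$. Hence $T_j$ is injective.

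Partition $X$ according to the initial segment $\alpha$ formed by the first $m(\omega)+1$ rows of $\omega$. On the piece labelled by $\alpha$ we have $T_j=\gamma_{\alpha,\beta}$, where $\beta$ is obtained from $\alpha$ by adding $1$ to an entry of its next-to-last row. By \eqref{eq:weight}, $w(\beta)=q^2w(\alpha)$, so \eqref{eq:scale} gives the derivative $q^2$ on this piece. The images of the pieces are disjoint by injectivity, and summing over them gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OE}]
Suppose first that $\theta$ is bounded, say $\theta_j=a$ for all $j\ge J$. By Lemma \ref{lem:columns}, almost every path has all entries equal to $a$ in the columns $j\ge J$, while its other $J-1$ columns are eventually constant. There are only countably many such paths, so $P$ is purely atomic.

(1) If $\theta$ is constant, we may take $J=1$. Then $P$ is the point mass at the path with all entries $a$.

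(2) Let $\theta$ be bounded and non-constant. If there were no jump, then $\ell_j=\ell_J=a$ for all $j$, and $\ell_j\le x_{n,j}\le a$ would force all entries to equal $a$ almost surely. By (1) we would have $P^\theta=P^{(a,a,\dots)}$, contradicting the injectivity in Fact \ref{fact:Gorin}. So there is a jump $j$. If $\omega\in X$ is an atom, then by \eqref{eq:key} the points $T_j^k\omega$, $k\ge0$, have the distinct positive masses $q^{2k}P(\{\omega\})$. Hence there are infinitely many atoms.

(3) Let $\theta$ be unbounded. Since $\ell_j\ge\theta_j$, there are infinitely many jumps. By \eqref{eq:weight}, \eqref{eq:scale} and the chain rule, every derivative $dP\circ\gamma/dP$ takes its values in $q^{2\mathbb{Z}}$, so $r(P)\subseteq\{0\}\cup q^{2\mathbb{Z}}$. By Fact \ref{fact:types}, it remains to show that $q^2\in r(P)$.

Let $A\subseteq X$ have positive measure. The sets depending on finitely many rows form an algebra that generates $\mathcal{C}$. We can therefore choose $N$ and a set $C$ depending only on the first $N$ rows such that $P(A\triangle C)<q^2P(A)$. Take a jump $j>N$ and put $T=T_j$. Since $T$ does not change the first $N$ rows, $T(C\cap X)\subseteq C$, and hence
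\[
A\setminus T^{-1}A\subseteq(A\setminus C)\cup T^{-1}(C\setminus A).
\]
By \eqref{eq:key}, $P(T^{-1}E)\le q^{-2}P(E)$ for every measurable $E$. Therefore
\[
P(A\setminus T^{-1}A)\le q^{-2}P(A\triangle C)<P(A).
\]
So $A\cap T^{-1}A$ meets some piece of the partition in Lemma \ref{lem:key} in a set $B$ of positive measure. The element $\gamma\in\mathfrak{S}$ attached to that piece satisfies $B\cup\gamma B\subseteq A$ and $dP\circ\gamma/dP=q^2$ on $B$. Thus $q^2\in r(P)$.
\end{proof}

\begin{remark}
In fact $\ell_j=\theta_j$, by \cite[Proposition 1.2]{Gorin}, but the proof does not need this. Besides ergodicity and the injectivity of $\theta\mapsto P^\theta$, it uses Gorin's classification only through one consequence: a finite path that extends to none of the rows $(\theta_1,\dots,\theta_L)$ has probability zero.
\end{remark}

\end{document}
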